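\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathscr{X}_{Q,n}}
\newcommand{\Wh}{\mathrm{Wh}_\psi}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ang}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Free orbits and Whittaker space]{Free Weyl orbits and Whittaker space of regular genuine principal series}
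\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gao's formula, which computes by Kazhdan--Lusztig representations the Whittaker dimension of each constituent of a regular unramified principal series of a covering group. The proof uses only standard facts on principal series, the rank-one scattering formula, and the first properties of cells. It also gives the orbit-by-orbit form of the formula for every constituent and every persistent orbit, which Gao had obtained under a conjectural exactness property.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The basis of the Hecke algebra found by Kazhdan and Lusztig \cite{KL} divides a Weyl group $W$ into right cells, and each cell carries a representation of $W$. Collecting the cells with a given left descent set, one recovers the decomposition of $\C[W]$ due to Solomon \cite{So}. Descent sets also occur in the theory of $p$-adic groups. Rodier \cite{Ro} showed that the Jacquet modules of the constituents of a regular principal series partition $W$, and when the roots causing reducibility are simple, this partition is given by descent conditions.

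For a linear group, just one of these constituents is generic, and its Whittaker functional is unique up to scalars. Both assertions fail for a covering group $\ov{G}$. Kazhdan and Patterson \cite{KP} found that the Whittaker dimension of a theta representation of a cover of $\mathrm{GL}_r$ is a number of free Weyl orbits. Gao extended their analysis to Brylinski--Deligne covers in \cite{Ga17}. In \cite{Ga20} he showed that the cell representations govern the other constituents. Our purpose is to give a simpler proof of this last result.

\subsection{The main results}

Let $\ov{G}$ be an unramified Brylinski--Deligne cover of a split reductive group, and let $I(\chi)$ be a regular unramified genuine principal series. Its reducibility is controlled by a set $\Phi(\chi)$ of roots, and its constituents $\pi_\Gamma$ are indexed by the regions $\Gamma$ cut out by the corresponding walls. If $\Phi(\chi)$ lies in the set $\Delta$ of simple roots, then each $\Gamma$ is a union of right cells and so carries a representation $\sigma_\Gamma$ of $W$.

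The Whittaker space $\Wh(I(\chi))$ has a basis indexed by a finite $W$-set $\XX$. Each orbit $\OO\subseteq\XX$ accounts for a part $\Wh(\pi_\Gamma)_\OO$ of $\Wh(\pi_\Gamma)$. Write $\sigma_{\mathscr{X}}$ and $\sigma_\OO$ for the permutation representations of $W$ on $\XX$ and $\OO$.

\begin{thm}\label{T:main}
Let $\chi$ be a regular unramified genuine character with $\Phi(\chi)\subseteq\Delta$, and let $\pi_\Gamma$ be any irreducible constituent of $I(\chi)$. If the orbit $\OO\subseteq\XX$ is persistent (Definition \ref{D:per}), then
\begin{equation}\label{E:orb}
\dim\Wh(\pi_\Gamma)_\OO=\ang{\sigma_\OO}{\sigma_\Gamma}_W .
\end{equation}
If $\ov{G}$ is persistent, then
\begin{equation}\label{E:tot}
\dim\Wh(\pi_\Gamma)=\ang{\sigma_{\mathscr{X}}}{\sigma_\Gamma}_W .
\end{equation}
\end{thm}

The main theorem of Gao \cite[Theorem 1.3]{Ga20} has three parts. It gives \eqref{E:orb} for the irreducible subrepresentation and the irreducible quotient of $I(\chi)$; it gives \eqref{E:orb} for all constituents, provided that the exactness property \cite[Conjecture 4.7]{Ga20} holds; and it gives \eqref{E:tot}. Theorem \ref{T:main} contains all three, and is the statement of \cite[Conjecture 1.1]{Ga20}.

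In \S\ref{S:cover} we fix notation and draw the one consequence of persistence that is needed. In \S\ref{S:ps} we construct the $\pi_\Gamma$. In \S\ref{S:wh} we prove the exactness property, for every regular $\chi$ and every orbit (Theorem \ref{T:exact}). In \S\ref{S:KL} we identify certain sums of the $\sigma_\Gamma$ with induced sign characters. In \S\ref{S:free} we compute the rank of one scattering matrix for each subset of $\Phi(\chi)$, and Theorem \ref{T:main} follows. An example of semisimple rank three is given in \S\ref{S:eg}.

\subsection{Earlier proofs and some remarks}

\begin{enumerate}
\item[(R1)] Gao first treats the theta and Steinberg representations. For each he shows that the kernel of the long intertwining operator is generated by images of rank-one operators. This describes the Whittaker space by a system of recursions, which is then solved by checking braid relations for its coefficients in each type of rank two; see \cite[\S3]{Ga17} and \cite[\S7]{Ga20}. The general case is reached through Levi subgroups and the induction theorem of Barbasch and Vogan \cite{BV}.

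None of these steps is needed here. We use the recursions only as necessary conditions and never solve them. The required functionals exist because a single entry of a scattering matrix is a product of Gauss sums. No constituent needs separate treatment.

\item[(R2)] Gao, Gurevich and Karasiewicz \cite[Theorem 8.8]{GGK} proved an analogue of \eqref{E:orb} for splitting orbits and an additive character of a different conductor. They define the $\OO$-part by decomposing the Gelfand--Graev representation, after developing the structure of the genuine pro-$p$ Iwahori--Hecke algebra. They point out in \cite[\S1.1]{GGK} that exactness is not clear for the $\OO$-parts of \cite{Ga20}. We obtain it from a short formal argument, and we know of no earlier proof. More recently, Karasiewicz \cite{Ka} used Moy--Prasad theory to bound the Whittaker dimension of Iwahori-spherical representations from below by a number of free orbits.

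\item[(R3)] Several ideas are borrowed. The classification in \S\ref{S:ps} and the method behind it are Rodier's \cite{Ro}; for covers see \cite[\S3]{Ga20} and \cite{Lu}. The recursion \eqref{E:rec} and the upper bound drawn from it go back to \cite[\S I.3]{KP} and \cite[\S3]{Ga17}, where Lemma \ref{L:wall} also has a counterpart. Lemma \ref{L:KL} is a well-known elementary case of \cite[Proposition 3.15]{BV}. The final inversion over subsets of $\Phi(\chi)$ is that of \cite{Ga20}. We prove all of these. Apart from the structure of $\ov{G}$ and basic facts on reflection groups, the results quoted without proof are the ones labelled (F1)--(F4).
\end{enumerate}

\section{Covering groups and Weyl orbits}\label{S:cover}

\subsection{Unramified covers}
Our setting is that of \cite{Ga20}; the structure theory can be found in \cite{BD,GG,We}. Let $F$ be a $p$-adic field with ring of integers $O$, uniformizer $\varpi$ and residue field of size $q$. Let $G$ be a split connected reductive group over $F$, with Borel subgroup $B=TU$, root datum $(X,\Phi,Y,\Phi^\vee)$ and simple roots $\Delta$. The Weyl group $W$ has length function $l$ and reflections $w_\beta$. For $S\subseteq\Delta$, let $W(S)$ be generated by the $w_\alpha$ with $\alpha\in S$, and let $w_S$ be its longest element.

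Assume that $p\nmid n$ and $\mu_n\subset F^\times$, and fix an embedding $\mu_n\subset\C^\times$. Let $\ov{G}$ be the $n$-fold Brylinski--Deligne cover attached to a pair $(D,\eta)$, with $\eta$ trivial modulo $n$-th powers. It splits canonically over $U$, and we fix a splitting over the hyperspecial subgroup $K$. All representations of $\ov{G}$ are smooth and genuine. We write $\s_y\in\ov{T}$ for the standard lift of $y(\varpi)$, where $y\in Y$, and $\ov{h}_\beta(a)$ for the canonical lift of $\beta^\vee(a)$.

Let $Q(y)=D(y,y)$ be the $W$-invariant quadratic form of the cover, and $B_Q$ its bilinear form. Put
\[
Y_{Q,n}=\{y\in Y: B_Q(y,Y)\subseteq n\Z\},\qquad n_\beta=\frac{n}{\gcd(n,Q(\beta^\vee))}.
\]
The vectors $n_\beta\beta^\vee$, $\beta\in\Phi$, lie in $Y_{Q,n}$ and form a root system with Weyl group $W$ and base $\{n_\alpha\alpha^\vee:\alpha\in\Delta\}$. They span a lattice $Y_{Q,n}^{sc}$.

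\subsection{Persistent orbits}
Let $\rho$ be half the sum of the positive coroots. We let $W$ act on $Y$ and on $\XX:=Y/Y_{Q,n}$ by
\[
w[y]=w(y-\rho)+\rho .
\]
Thus $w_\alpha[y]=y-\ang{y-\rho}{\alpha}\alpha^\vee$.

\begin{dfn}[{\cite[Definition 2.3]{Ga20}}]\label{D:per}
A $W$-orbit $\OO\subseteq\XX$ is \emph{persistent} if it contains the class of some $y\in Y$ such that, for all $w\in W$,
\begin{equation}\label{E:per}
w[y]-y\in Y_{Q,n}\ \Longrightarrow\ w[y]-y\in Y_{Q,n}^{sc}.
\end{equation}
The cover $\ov{G}$ is \emph{persistent} if all orbits are.
\end{dfn}

Property \eqref{E:per} passes from $y$ to its $W$-translates. Hence each point of a persistent orbit has a representative satisfying it.

\begin{lm}\label{L:wall}
Let $S\subseteq\Delta$, and let $\Omega$ be a non-free $W(S)$-orbit inside a persistent orbit. Then $\Omega$ contains the class of some $y$ with $\ang{y-\rho}{\alpha}\in n_\alpha\Z$ for some $\alpha\in S$. In particular, $w_\alpha$ fixes this class.
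\end{lm}

\begin{proof}
Represent a point of $\Omega$ by $y$ satisfying \eqref{E:per}, and let $w\neq1$ in $W(S)$ fix this point. Then $w[y]-y$ lies both in $Y_{Q,n}^{sc}$ and in the real span of $S^\vee$, hence in $L:=\bigoplus_{\alpha\in S}\Z n_\alpha\alpha^\vee$. So $y-\rho$ has a nontrivial stabilizer in the affine Weyl group $L\rtimes W(S)$. This group permutes its alcoves freely \cite[\S4.5]{Hu}, so $y-\rho$ lies on a reflecting hyperplane. That is, $\ang{y-\rho}{\beta}\in n_\beta\Z$ for a root $\beta$ in the span of $S$. Choose $w'\in W(S)$ with $w'(\beta)\in S$, and replace $y$ by $w'[y]$.
\end{proof}

\section{Regular principal series}\label{S:ps}

\subsection{Jacquet modules and intertwining operators}
Let $\chi$ be a genuine character of the center $Z(\ov{T})$ which is unramified, i.e., trivial on $Z(\ov{T})\cap K$. Extend it trivially on $T\cap K$ to the maximal abelian subgroup $\ov{A}=Z(\ov{T})(T\cap K)$. Then $i(\chi)=\Ind_{\ov{A}}^{\ov{T}}\chi$ is irreducible, and $I(\chi)$ denotes its normalized induction from $\ov{B}$ to $\ov{G}$. Put ${}^w\chi(t)=\chi(w^{-1}tw)$ and
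\[
\chi_\beta:=\chi(\ov{h}_\beta(\varpi^{n_\beta})),\qquad \Phi(\chi):=\{\beta\in\Phi:\chi_\beta=q^{-1}\}.
\]
One has $\chi_{-\beta}=\chi_\beta^{-1}$ and $({}^w\chi)_{w(\beta)}=\chi_\beta$. From now on $\chi$ is \emph{regular}, meaning that its stabilizer in $W$ is trivial.

We use two standard facts. For the first see \cite[\S\S1--2]{BZ}, and \cite{Mc12,KS} for covers. For the second see \cite[\S I.2]{KP}, \cite{Mc12}, \cite[Theorem 12.1]{Mc16} and \cite[Corollary 7.4]{Ga18}.

\begin{enumerate}
\item[(F1)] The Jacquet functor $V\mapsto V_U$ is exact, and
\[
\Hom_{\ov{G}}(V,I(\chi))=\Hom_{\ov{T}}(V_U,\delta_B^{1/2}i(\chi)).
\]
The composition factors of $I(\chi)_U$ are the $\delta_B^{1/2}i({}^w\chi)$, $w\in W$. A nonzero subquotient of $I(\chi)$ has nonzero Jacquet module.

\item[(F2)] The standard intertwining operator $T(w,\chi):I(\chi)\to I({}^w\chi)$ is holomorphic and nonzero at regular $\chi$. If $l(w'w)=l(w')+l(w)$, then $T(w'w,\chi)=T(w',{}^w\chi)T(w,\chi)$. For $\alpha\in\Delta$ one has $\chi_\alpha\neq1$, and $T(w_\alpha,\chi)$ sends the normalized $K$-fixed vector to $\kappa(\chi_\alpha)$ times the normalized $K$-fixed vector, where $\kappa(z)=(1-q^{-1}z)/(1-z)$.
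\end{enumerate}

For $u,v\in W$ we abbreviate
\[
I_u:=I({}^{u^{-1}}\chi),\qquad T_{v,u}:=T(v^{-1}u,{}^{u^{-1}}\chi):I_u\to I_v .
\]
If $V$ is a subquotient of some $I_u$, let $E(V)$ be the set of $x\in W$ such that $\delta_B^{1/2}i({}^{x^{-1}}\chi)$ occurs in $V_U$. These factors have distinct central characters, so $V_U$ is their direct sum. By (F1), we have $E(I_u)=W$ and $E(V)=E(V')\sqcup E(V/V')$ for $V'\subseteq V$, while $E(V)=\emptyset$ only if $V=0$. In particular $V$ has finite length. Moreover,
\begin{equation}\label{E:hom}
\dim\Hom(V,I_x)=\begin{cases}1&\text{if }x\in E(V),\\0&\text{otherwise.}\end{cases}
\end{equation}
Thus $T_{x,v}$ spans $\Hom(I_v,I_x)$. Applying \eqref{E:hom} to $I_v/V$, we get for every subrepresentation $V\subseteq I_v$ that
\begin{equation}\label{E:sub}
E(V)=\{x\in W: T_{x,v}(V)\neq0\}.
\end{equation}

\subsection{The irreducible constituents}
Identify $w\in W$ with the chamber $w(\mathcal{C}^+)$, where $\mathcal{C}^+\subset X\otimes\R$ is the positive chamber. Call the walls $\Ker(\beta^\vee)$ with $\beta\in\Phi(\chi)$ \emph{singular}. A \emph{region} is a connected component $\Gamma$ of the complement of the singular walls, and $W_\Gamma\subseteq W$ is the set of chambers in $\Gamma$.

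\begin{lm}\label{L:im}
One has $T_{x,v}T_{v,u}=0$ if and only if some singular wall separates $v$ from both $u$ and $x$. Hence $E(\Ima T_{v,u})$ consists of the $x$ which lie on the same side as $v$ of every singular wall separating $u$ from $v$.
\end{lm}

\begin{proof}
For a wall $H=\Ker(\beta^\vee)$, put $m_H=\kappa(\chi_\beta)\kappa(\chi_{-\beta})$. This vanishes exactly when $H$ is singular. Suppose first that $x$ is adjacent to $v$ across $H$. If $H$ does not separate $u$ from $v$, then $T_{x,v}T_{v,u}=T_{x,u}$ by (F2). If it does, then $T_{v,u}=T_{v,x}T_{x,u}$, and the scalar $T_{x,v}T_{v,x}$ equals $m_H$, as one sees on the $K$-fixed vector. For general $x$, factor $T_{x,v}$ along a minimal gallery, which crosses each wall between $v$ and $x$ once. This gives the classical formula
\[
T_{x,v}T_{v,u}=\Big(\prod_H m_H\Big)\,T_{x,u},
\]
where $H$ runs over the walls separating $v$ from both $u$ and $x$. The first assertion follows, and \eqref{E:sub} gives the second.
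\end{proof}

\begin{prop}[Rodier's classification]\label{P:Rod}
Every $I_w$ has the same composition factors $\pi_\Gamma$, one for each region $\Gamma$, characterized by $E(\pi_\Gamma)=W_\Gamma$. One has $\pi_\Gamma\simeq\Ima T_{v,u}$ for all $v\in W_\Gamma$ and $u\in W_{-\Gamma}$.
\end{prop}

\begin{proof}
Let $\pi$ be a composition factor of $I_w$. Take any $v\in E(\pi)$, let $\Gamma$ be its region, and embed $\pi$ in $I_v$ by \eqref{E:hom}. For $x\in W_\Gamma$, Lemma \ref{L:im} shows that $T_{v,x}T_{x,v}$ is a nonzero scalar. So $W_\Gamma\subseteq E(\pi)$ by \eqref{E:sub}.

For $u\in W_{-\Gamma}$, all singular walls separate $u$ from $v$, so $V=\Ima T_{v,u}$ has $E(V)=W_\Gamma$. As this set is disjoint from $E(I_v/\pi)$, the image of $V$ in $I_v/\pi$ is zero. Hence $\pi=V$ and $E(\pi)=W_\Gamma$. Each region occurs exactly once, because the sets $E(\pi)$ partition $W$.
\end{proof}

\section{Whittaker space and its exactness}\label{S:wh}

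\subsection{The rank-one scattering formula}
Let $\psi$ be a character of $F$ of conductor $O$. Through the pinning it defines a generic character of $U$, and $\Wh(V):=\Hom_U(V,\psi)$. The functor $\Wh$ is contravariant and exact, being dual to a twisted Jacquet functor. We write $f^*$ for the map induced by $f$.

The next fact is the computation of \cite[Lemmas I.3.2--I.3.3]{KP}, extended to general covers in \cite{Mc16} and \cite[\S3]{Ga17}. In matrix form it is recalled in \cite[Theorem 4.2]{Ga20}.

\begin{enumerate}
\item[(F3)] Composition with the Jacquet integral identifies $\Wh(I(\chi))$ with the dual of $i(\chi)$. By evaluating on the translates of the normalized unramified vector of $i(\chi)$, one identifies it further with the space of functions
\[
\cc:\ov{T}\to\C,\qquad \cc(ta)=\chi(a)\cc(t)\quad(a\in\ov{A}).
\]
Write $\cc(y)=\cc(\s_y)$. For $\alpha\in\Delta$, $\cc\in\Wh(I({}^{w_\alpha}\chi))$ and $y\in Y$,
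\begin{equation}\label{E:rk1}
\big(T(w_\alpha,\chi)^*\cc\big)(y)
=\frac{1-q^{-1}}{1-\chi_\alpha}\,\chi_\alpha^{\lceil\ang{y}{\alpha}/n_\alpha\rceil}\,\cc(y)+\g_\alpha(y)\,\cc(w_\alpha[y]).
\end{equation}
Here $\g_\alpha(y)$ is a Gauss sum up to sign. Its absolute value is $q^{-1}$ if $\ang{y-\rho}{\alpha}\in n_\alpha\Z$, and $q^{-1/2}$ otherwise.
\end{enumerate}

The map $y\mapsto\s_y$ identifies $\XX$ with $\ov{T}/\ov{A}$, so the support of $\cc$ is a subset of $\XX$. For $\Omega\subseteq\XX$, let $\Wh(I(\chi))_\Omega$ be the space of $\cc$ supported in $\Omega$. If $\Omega$ is stable under $W(S)$ and $w\in W(S)$, then \eqref{E:rk1} and (F2) show that $T(w,\chi)^*$ restricts to a map
\[
T(w,\chi)^*_\Omega:\Wh(I({}^w\chi))_\Omega\to\Wh(I(\chi))_\Omega .
\]
In particular, the maps $T_{v,u}^*$ respect the decomposition into $W$-orbits $\OO$. In \cite[Definition 4.6]{Ga20}, the number $\dim\Wh(\Ima T_{v,u})_\OO$ is defined to be the rank of $(T_{v,u})^*_\OO$; by Proposition \ref{P:Rod} this covers each $\pi_\Gamma$. We shall see that this number is the dimension of a functorial subspace.

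\subsection{Exactness of the $\OO$-part}
Let $\mathcal{Q}$ be the class of representations isomorphic to a quotient of some $I_u$. It contains every $\Ima T_{v,u}$, and hence every $\pi_\Gamma$.

\begin{dfn}
For $V\in\mathcal{Q}$ and a $W$-orbit $\OO\subseteq\XX$, put
\[
\Wh(V)_\OO:=\sum_{x\in W}\ \sum_{f\in\Hom(V,I_x)}f^*\big(\Wh(I_x)_\OO\big)\ \subseteq\ \Wh(V).
\]
\end{dfn}

For $V=I_u$ this is the space already defined, since each $f$ is then a multiple of $T_{x,u}$ and $T_{u,u}$ is the identity. By construction, any morphism $V'\to V$ between members of $\mathcal{Q}$ pulls $\Wh(V)_\OO$ back into $\Wh(V')_\OO$.

\begin{thm}\label{T:exact}
Let $\chi$ be any regular unramified genuine character. For $V\in\mathcal{Q}$ one has $\Wh(V)=\bigoplus_\OO\Wh(V)_\OO$, and for every orbit $\OO$,
\begin{equation}\label{E:add}
\dim\Wh(V)_\OO=\sum_{\Gamma:\ W_\Gamma\subseteq E(V)}\dim\Wh(\pi_\Gamma)_\OO .
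\end{equation}
If $V=\Ima T_{v,u}$, then $\dim\Wh(V)_\OO=\rank\,(T_{v,u})^*_\OO$.
\end{thm}

\begin{proof}
Choose a nonzero map $V\to I_x$ for each $x\in E(V)$, and let $N$ be the intersection of the kernels. By \eqref{E:hom} we have $E(V/N)=E(V)$, so $N=0$. Thus $V$ embeds in $\bigoplus_x I_x$, and the spaces $\Wh(V)_\OO$ span $\Wh(V)$ by exactness of $\Wh$. On the other hand, a surjection $I_u\to V$ embeds $\Wh(V)$ in $\Wh(I_u)$ and carries each $\Wh(V)_\OO$ into $\Wh(I_u)_\OO$. So the sum is direct.

It follows that $\Wh(-)_\OO$ is a direct summand of the functor $\Wh$ on $\mathcal{Q}$. Hence it turns injections into surjections, surjections into injections, and short exact sequences with terms in $\mathcal{Q}$ into short exact sequences. If $\pi_\Gamma$ is an irreducible subrepresentation of $V$, then $\pi_\Gamma$ and $V/\pi_\Gamma$ are both in $\mathcal{Q}$, and \eqref{E:add} follows by induction on the length. Finally, the factorization $I_u\twoheadrightarrow V\hookrightarrow I_v$ of $T_{v,u}$ exhibits $(T_{v,u})^*_\OO$ as a surjection onto $\Wh(V)_\OO$ followed by an injection.
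\end{proof}

Our notation therefore agrees with that of \cite{Ga20}, and \eqref{E:add} for $V=\Ima T_{v,u}$ is \cite[Conjecture 4.7]{Ga20}.

\section{Kazhdan--Lusztig representations and induced sign characters}\label{S:KL}

Let $\{C_w\}$ be the basis of $\C[W]$ obtained from the basis $\{C_w\}$ of \cite[Theorem 1.1]{KL} by specializing the parameter to $1$. Let $\le_R$ be the right preorder, whose equivalence classes are the right cells, and put
\[
\mathfrak{L}(w):=\{\alpha\in\Delta: l(w_\alpha w)<l(w)\}.
\]
We need the following, from \cite[\S2.3 and Proposition 2.4]{KL}.

\begin{enumerate}
\item[(F4)] If $\alpha\in\mathfrak{L}(w)$, then $w_\alpha C_w=-C_w$. The right ideal $C_w\C[W]$ lies in the span of the $C_x$ with $x\le_R w$. If $x\le_R w$, then $\mathfrak{L}(x)\supseteq\mathfrak{L}(w)$.
\end{enumerate}

The representation $\sigma_{\mathfrak{C}}$ of a right cell $\mathfrak{C}$ has basis $\{C_w:w\in\mathfrak{C}\}$. The group acts by right multiplication, the terms $C_x$ with $x\notin\mathfrak{C}$ being discarded.

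Assume from now on that $\Phi(\chi)\subseteq\Delta$. A simple coroot $\alpha^\vee$ is negative on the chamber $w$ exactly when $\alpha\in\mathfrak{L}(w)$. The regions are therefore the $\Gamma_S$, $S\subseteq\Phi(\chi)$, given by
\[
W_{\Gamma_S}=\{w\in W:\mathfrak{L}(w)\cap\Phi(\chi)=S\}.
\]
By (F4) each $W_\Gamma$ is a union of right cells, and $\sigma_\Gamma$ is defined as the sum of their representations. We write $\pi_S$ and $\sigma_S$ when $\Gamma=\Gamma_S$, and put
\[
W_S^\natural:=\{w\in W:\mathfrak{L}(w)\supseteq S\}=\bigsqcup_{S\subseteq S'\subseteq\Phi(\chi)}W_{\Gamma_{S'}} .
\]
Let $\varepsilon$ denote the sign character.

\begin{lm}\label{L:KL}
For $S\subseteq\Phi(\chi)$ one has $\bigoplus_{S\subseteq S'\subseteq\Phi(\chi)}\sigma_{S'}\simeq\Ind_{W(S)}^W\varepsilon$.
\end{lm}

\begin{proof}
By (F4), the span $M$ of $\{C_w:w\in W_S^\natural\}$ is a right ideal. Ordering the cells in $W_S^\natural$ compatibly with $\le_R$ gives a filtration of $M$ whose quotients are their representations. So $M$ is isomorphic to the left side. Again by (F4), $M$ is contained in
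\[
\{h\in\C[W]: wh=\varepsilon(w)h\text{ for all }w\in W(S)\}\simeq\Ind_{W(S)}^W\varepsilon .
\]
Both spaces have dimension $[W:W(S)]$, since $W_S^\natural$ consists of the longest elements of the cosets $W(S)w$.
\end{proof}

\section{Free orbits and $\dim\Wh(\pi_\Gamma)_\OO$}\label{S:free}

\subsection{The rank of $T(w_S,\chi)^*$}

\begin{prop}\label{P:rank}
Let $S\subseteq\Phi(\chi)$, and let $\OO$ be a persistent orbit. Then
\[
\rank T(w_S,\chi)^*_\OO=\#\{\text{free $W(S)$-orbits in }\OO\}=\ang{\sigma_\OO}{\varepsilon}_{W(S)} .
\]
\end{prop}

\begin{proof}
All three terms are sums over the $W(S)$-orbits $\Omega\subseteq\OO$. If $\Omega$ is free, then $\varepsilon$ occurs once in $\C[\Omega]$. Otherwise a point of $\Omega$ is fixed by a reflection of $W(S)$, by Lemma \ref{L:wall}, and $\varepsilon$ does not occur. This gives the second equality. It remains to show that the image $J$ of $T(w_S,\chi)^*_\Omega$ has dimension $1$ if $\Omega$ is free, and $0$ otherwise.

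\emph{Step 1: $\dim J\le1$.} Let $\cc\in J$ and $\alpha\in S$. The singular wall $\Ker(\alpha^\vee)$ separates $1$ from both $w_\alpha$ and $w_S$, so $T_{w_S,1}T_{1,w_\alpha}=0$ by Lemma \ref{L:im}. Hence $T(w_\alpha,{}^{w_\alpha}\chi)^*\cc=0$. Since $({}^{w_\alpha}\chi)_\alpha=q$, formula \eqref{E:rk1} turns this into
\begin{equation}\label{E:rec}
\g_\alpha(y)\,\cc(w_\alpha[y])=q^{\lceil\ang{y}{\alpha}/n_\alpha\rceil-1}\,\cc(y)\qquad(y\in Y,\ \alpha\in S).
\end{equation}
As $\g_\alpha(y)\ne0$, an element of $J$ which vanishes at one point of $\Omega$ is zero. So $\dim J\le1$.

\emph{Step 2: $J=0$ if $\Omega$ is not free.} Take $y$ and $\alpha$ as in Lemma \ref{L:wall}, so that $\ang{y}{\alpha}=kn_\alpha+1$ with $k\in\Z$. Then $\s_{w_\alpha[y]}$ equals $\s_y\ov{h}_\alpha(\varpi^{n_\alpha})^{-k}$ up to an element of $\mu_n$. Since $\chi_\alpha=q^{-1}$, each $\cc\in J$ satisfies $|\cc(w_\alpha[y])|=q^k|\cc(y)|$. Taking absolute values in \eqref{E:rec} gives
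\[
q^{k-1}|\cc(y)|=q^k|\cc(y)|.
\]
Thus $\cc(y)=0$, and $\cc=0$ by Step 1.

\emph{Step 3: $J\neq0$ if $\Omega$ is free.} Let $y$ represent a point of $\Omega$, and let $\cc'\in\Wh(I({}^{w_S}\chi))$ be nonzero and supported on the class of $w_S[y]$. Applying \eqref{E:rk1} along a reduced expression $w_S=w_r\cdots w_1$, we get
\[
\big(T(w_S,\chi)^*\cc'\big)(y)=\sum_{e\in\{0,1\}^r}a_e\cdot\cc'\big(w_r^{e_r}\cdots w_1^{e_1}[y]\big),
\]
where $a_e\in\C$, and $a_{(1,\dots,1)}$ is a product of the nonzero numbers $\g_\alpha(\cdot)$. A proper subword represents an element of $W(S)$ shorter than $w_S$. Since $\Omega$ is free, such an element does not carry $y$ to the class of $w_S[y]$. Only the term $e=(1,\dots,1)$ survives, and it is nonzero.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
Let $\OO$ be persistent and $S\subseteq\Phi(\chi)$. The walls separating $1$ from $w_S$ are those of the roots in the span of $S$. As $\Phi(\chi)\subseteq\Delta$, the singular ones among them are the $\Ker(\alpha^\vee)$ with $\alpha\in S$. By Lemma \ref{L:im}, the image $V$ of $T_{w_S,1}=T(w_S,\chi)$ thus has $E(V)=W_S^\natural$. Therefore
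\begin{align*}
\sum_{S\subseteq S'\subseteq\Phi(\chi)}\dim\Wh(\pi_{S'})_\OO
&=\rank T(w_S,\chi)^*_\OO&&\text{by Theorem \ref{T:exact}}\\
&=\ang{\sigma_\OO}{\varepsilon}_{W(S)}&&\text{by Proposition \ref{P:rank}}\\
&=\sum_{S\subseteq S'\subseteq\Phi(\chi)}\ang{\sigma_\OO}{\sigma_{S'}}_W&&\text{by Lemma \ref{L:KL}},
\end{align*}
where the last line also uses Frobenius reciprocity. Descending induction on $S$ gives $\dim\Wh(\pi_S)_\OO=\ang{\sigma_\OO}{\sigma_S}_W$ for all $S$, which is \eqref{E:orb}. If every orbit is persistent, then summing over $\OO$ gives \eqref{E:tot}. \qed

\section{An explicit example}\label{S:eg}

The formula \eqref{E:orb} is proved for $|\Phi(\chi)|\le2$ in \cite[Corollary 6.7]{Ga20}, so we illustrate a case with $|\Phi(\chi)|=3$. Take $G=\mathrm{GL}_4$, $Q(y)=\sum_i y_i^2$ and $n\ge3$ odd. Then $Y_{Q,n}=nY$ and $n_\alpha=n$. The intersection of $nY$ with the coroot lattice is $Y_{Q,n}^{sc}$, so the cover is persistent. In the coordinates $y-(3,2,1,0)$, the group $W=S_4$ acts on $\XX=(\Z/n\Z)^4$ by permutations.

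Let $\Phi(\chi)=\Delta=\{\alpha_1,\alpha_2,\alpha_3\}$, and let $\OO$ be the orbit of the point with coordinates $(0,0,1,1)$. Counting free orbits and inverting as in \S\ref{S:free} gives the following table.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$S$&$\emptyset$&$\{\alpha_1\}$&$\{\alpha_2\}$&$\{\alpha_3\}$&$\{\alpha_1,\alpha_3\}$&other\\
\hline
free $W(S)$-orbits in $\OO$&6&2&2&2&1&0\\
\hline
$\dim\Wh(\pi_S)_\OO$&1&1&2&1&1&0\\
\hline
\end{tabular}
\end{center}

\end{document}
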